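\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\OnlineOV}{\mathsf{OnlineOV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}

\title{A Square-Root Improvement for Online Orthogonal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Online Orthogonal Vectors problem, one stores $n$ vectors from $\bit^d$ so as to tell quickly whether a query is orthogonal to one of them. For $d=c\log n$ and every fixed $\delta>0$, we give a deterministic data structure with space and preprocessing time $n^{1+\delta}$ and query time $n^{1-\Omega(1/\sqrt{c\log c})}$. The previous record was $n^{1-\Omega(1/(c\log c))}$, obtained by Chan [SoCG 2017] with randomness and by Gajulapalli, Golovnev, King and Saraogi [2026] without it. Our data structure also counts the orthogonal vectors.

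In dimensions up to a small power of $n$, we achieve query time $O(n^{1-\eps}d)$ in space $n^{O(1)}2^{O(\eps^2d\log(1/\eps))}$, where the previous exponent was $O(\eps d\log(1/\eps))$. The factor $\log(1/\eps)$ disappears when few inputs have inner product below $\log n$ with the query. We show that List-of-Points data structures need space $2^{\Omega(\eps^2d)}$ even on such instances.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of the Online Orthogonal Vectors problem ($\OnlineOV_{n,d}$) is a collection $X$ of $n$ vectors in $\bit^d$. We may spend time $T_p$ turning $X$ into a data structure of size $S$. Afterwards, given any $q\in\bit^d$, we must decide in time $T$ whether $\langle x,q\rangle=0$ for some $x\in X$. Up to a factor of two in the dimension, this is the classical Partial Match problem~\cite{R76,CIP02}.

The central regime is $d=c\log n$ with near-linear space. Here one looks for query time $n^{1-\eps}$ and asks how $\eps$ depends on $c$. With polynomial preprocessing time, the Strong Exponential Time Hypothesis forces $\eps\to0$ as $c\to\infty$ (see~\cite{W05,GGKS26}). Chan~\cite{C17} achieved $\eps=\Omega(1/(c\log c))$ with a randomized data structure that also handles orthogonal range searching. Andoni, Jiang and Weinstein~\cite{AJW25} obtained $\eps=\Omega(1/(c\log^2c))$, also with randomness, for Partial Match with $c\log n$ wildcards in any dimension. Most recently, Gajulapalli, Golovnev, King and Saraogi~\cite{GGKS26} matched Chan's bound for $\OnlineOV$ deterministically.

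For general $d$, the data structure of~\cite{GGKS26} has query time $n^{1-\eps}d$ and space $n^{1-\eps}d\,2^{O(\eps d\log(1/\eps))}$. This improved on the space $n2^{O(\sqrt{\eps}\,d\log^2d)}$ of Charikar, Indyk and Panigrahy~\cite{CIP02}. A separate line of work uses depth-2 circuits for the disjointness matrix~\cite{AL25,Y26a,Y26b}. It spends time $2^{\Theta(d)}$ per vector, and so is effective only for small $c$.

On the negative side, \cite{AJW25} proved that $\eps=O(1/\sqrt c)$ for polynomial-space data structures in the List-of-Points model, which captures data-independent hashing and filtering. Their hard instances are random, and they suggested that the difference between random and worst-case inputs might explain the gap between $1/c$ and $1/\sqrt c$.

\begin{question}\label{q:main}
Can worst-case instances of $\OnlineOV_{n,c\log n}$ be solved in near-linear space with query time close to $n^{1-1/\sqrt c}$?
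\end{question}

\subsection{Our Results}

\subsubsection{Upper Bounds}

We answer Question~\ref{q:main} affirmatively, up to a factor $\sqrt{\log c}$ in $\eps$. All our data structures are deterministic, have worst-case guarantees, and return the \emph{number} of inputs orthogonal to the query.

\begin{theorem}[Informal, see Corollary~\ref{cor:low}]\label{thm:intro-low}
For every $c\ge2$ and $1/c\le\delta\le1$, there is a data structure for $\OnlineOV_{n,c\log n}$ with
\[
T=\widetilde O\Big(n^{1-\Omega(\delta/\sqrt{c\log c})}\Big)\qquad\text{and}\qquad S,\,T_p=\widetilde O(n^{1+\delta}).
\]
\end{theorem}

The corresponding bound in~\cite{GGKS26} has $\delta/(c\log c)$ in place of $\delta/\sqrt{c\log c}$. Theorem~\ref{thm:intro-low} is one point on a tradeoff that extends to polynomial dimension.

\begin{theorem}[Informal, see Corollary~\ref{cor:moderate}]
There is a constant $\gamma>0$ such that for $d\le n^\gamma$ and $\frac{\log\log n}{\log n}\le\eps\le\gamma$, there is a data structure for $\OnlineOV_{n,d}$ with
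\[
T=O(n^{1-\eps}d)\qquad\text{and}\qquad S,\,T_p\le n^{2}\,2^{O(\eps^2d\log(1/\eps))}.
\]
\end{theorem}

The factor $\log(1/\eps)$ is due only to inputs that are almost orthogonal to the query.

\begin{theorem}[Informal, see Theorem~\ref{thm:gap}]\label{thm:intro-gap}
Suppose that the query has inner product at least $\log n$ with all but $n^{1-\eps}$ inputs. Then the same query time is possible with $S,T_p\le n^{1+o_\eps(1)}2^{O(\eps^2d)}$. For $d=c\log n$ and space $n^{1.1}$, the query time is $n^{1-\Omega(1/\sqrt c)}$.
\end{theorem}

\paragraph{Techniques.}
We combine a communication protocol with inclusion--exclusion. Turning a protocol tree into a data structure is an idea of~\cite{AJW25}. Our protocol is a weighted version of the sparse disjointness protocol of H{\aa}stad and Wigderson~\cite{HW07}, implemented with few random bits. Its weights come from a decomposition of the input, in the data-dependent spirit of~\cite{C17,AJW25,GGKS26}. Low-degree polynomials and cancellation are standard tools for Orthogonal Vectors~\cite{AWY15,CW16,AL25}. What we add is a division of labor: the protocol removes inputs that have a large intersection with the query, and a truncated inclusion--exclusion sum cancels the rest without inspecting them.

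\subsubsection{Lower Bounds}

For comparison, we extend the List-of-Points bound of~\cite{AJW25} from polynomial space to the whole tradeoff. The proof follows the hypercontractive method of~\cite{ALRW17,AK20}.

\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]
If $\eps^2d\gg\log n$, then List-of-Points data structures with query time $n^{1-\eps}$ need space $2^{\Omega(\eps^2d)}$. This holds even on instances as in Theorem~\ref{thm:intro-gap}.
\end{theorem}

\paragraph{What remains open.}
Our data structures depend on the data, and the main one uses subtraction. They are therefore outside the List-of-Points model, and the lower bound is a benchmark for them, not a proof of optimality. Theorem~\ref{thm:intro-gap} meets this benchmark up to a constant in the exponent. For unrestricted queries, we do not know how to remove the remaining factor $\sqrt{\log c}$. We also do not reach the savings $\Omega(1/\log c)$ that fast matrix multiplication gives offline~\cite{AWY15,CW16}.

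\subsection{Proof Overview}

We view vectors as subsets of $[d]$, take $d=c\log n$, and ignore constants. Suppose that Alice holds an input $x$, Bob holds the query $q$, and they run a protocol that looks for an element of $x\cap q$. Sorting the inputs by transcript gives a data structure. Bob's bits cost space, since we prepare for all his messages. Alice's bits cost time, since the query tries all of hers. Each player can thus afford a small multiple of $\log n$ bits. The inputs for which no common element is found \emph{survive}, and must be handled in some other way.

\paragraph{Large intersections.}
Suppose that $|x\cap q|\approx J$. A random $1/J$ fraction of the coordinates is likely to contain a common element, and $\eps\log n$ such samples all fail with probability about $n^{-\eps}$. If $x$ and $q$ both have size $\sqrt{dJ}$, as in the random case, then the H{\aa}stad--Wigderson protocol examines one sample with $O(\sqrt{d/J})$ bits. We can therefore afford $\eps\approx\sqrt{J/d}$.

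Worst-case sets can be much larger, so we introduce weights. Let $w_i$ be the fraction of inputs that contain $i$. Most inputs satisfy $\sum_{i\in x}1/w_i\le2d$, while $\sum_{i\in q}w_i$ is the average of $|x\cap q|$. In our weighted protocol, the product of these two sums plays the role of $|x|\cdot|q|$. So if the average intersection is $O(J)$, we can remove almost all inputs whose intersection is at least $J$. This lowers the average, and we repeat with new weights and with $J/2$.

\paragraph{Small intersections.}
The savings $\sqrt{J/d}$ deteriorate as $J$ decreases, so we stop at $k\approx\log n/\log c$. Inclusion--exclusion truncated at degree $k$ has few enough terms to evaluate, and it gives the correct contribution for every $x$ with $|x\cap q|\le k$. Hence the sum is wrong only on the rare survivors with a larger intersection. We list these survivors and subtract their contributions. This gives $\eps\approx\sqrt{k/d}=1/\sqrt{c\log c}$.

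\paragraph{Derandomization.}
Each random choice has a short seed, and we build the data structure for every seed. Using stored list lengths, the query algorithm computes the work that each seed would cause and picks the best one.

\section{Preliminaries}

Logarithms are in base two. We identify $x\in\bit^d$ with a subset of $[d]$, so that $\langle x,q\rangle=|x\cap q|$. Collections of vectors may contain repetitions. We write $\poly$ for a factor $(d\log n)^{O(1)}$, and $\widetilde O$ hides powers of $\log n$. A power of two may have a negative exponent. We work on a word RAM whose words can hold an address, and we use $\binom Nk\le\binom{N}{\le k}\le(eN/k)^k$ for $1\le k\le N$.

\subsection{Protocols}

\begin{definition}
An \emph{$(a,b)$-protocol} is a binary tree in which each internal node belongs to Alice, who holds $x$, or to Bob, who holds $q$. At each node, its owner chooses a child according to their own input. Every root-to-leaf path has at most $a$ nodes of Alice and at most $b$ nodes of Bob. Each leaf is labeled \emph{hit} or \emph{open}, and a hit leaf may be reached only if $x\cap q\neq\emptyset$. A \emph{seeded} protocol is a family of such protocols indexed by a uniformly random binary string.
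\end{definition}

A leaf is \emph{consistent} with $x$ if the path to it follows Alice's choices on $x$, and similarly for $q$. At most $2^b$ leaves are consistent with $x$, at most $2^a$ are consistent with $q$, and exactly one is consistent with both. In all the protocols that we use, the next step can be computed in time $\poly$. To \emph{abort} means to stop at an open leaf, and a malformed message causes an abort. A sequence of protocols ends in a hit if one of them does.

\subsection{Pseudorandom Objects}

A pairwise independent function $[d]\to\{0,\dots,2^M-1\}$ with uniform values can be described by $O(M+\log d)$ random bits. The preimage of $0$ is a \emph{sample of rate} $2^{-M}$. We also need two standard constructions.

\begin{fact}[Expander walks \cite{AKS87}, see \cite{HLW06}]\label{fact:walk}
For all $\sigma,\rho\ge1$, there is a polynomial-time map from $\sigma+O(\rho)$ random bits to $O(\rho)$ strings in $\bit^\sigma$ with the following property. For every $G\subseteq\bit^\sigma$ of density at least $1/4$, the probability that none of the strings lies in $G$ is at most $2^{-\rho}$.
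\end{fact}

\begin{fact}[Small-bias spaces \cite{NN93,AGHP92}]\label{fact:color}
Let $K\ge2$ be a power of two and let $r\le B$. In time $(BK^r)^{O(1)}$, one can list a family of colorings $\chi\colon[B]\to[K]$ such that every $r$-subset of $[B]$ is monochromatic under at most a $2K^{1-r}$ fraction of them.
\end{fact}

For the second fact, take a $K^{-r}$-biased space on $B\log K$ bits. Any fixed assignment of colors to $r$ elements then has probability at most $2K^{-r}$.

\section{Algorithms}

Throughout this section, $C$ is a sufficiently large absolute constant, and the parameters satisfy
\begin{equation}\label{eq:hyp}
n\ge4,\qquad 0<\beta\le1,\qquad \frac{\log\log n}{\log n}\le\eps\le\frac12,\qquad \eps\log^4(1/\eps)\le\frac\beta C.
\end{equation}
Rounding $\eps$ up affects only the constants, so we assume that $\eps=2^{-L}$ for an integer $L$. Let $\ell=\log n$, and let $r$ be the power of two in $[2\eps\ell,4\eps\ell)$. Let $J_0$ be a power of two with $r\le J_0\le\ell$, to be chosen later. We set
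\[
m=2L,\qquad J_s=2^sJ_0\quad(0\le s\le m),\qquad B=J_m=J_0/\eps^2.
\]
By~\eqref{eq:hyp},
\begin{equation}\label{eq:small}
L\le1/\eps\le\ell\le n^\eps\le2^r\qquad\text{and}\qquad B\le\ell^3.
\end{equation}
When the query $q$ is clear from context, we write $j(x)=|x\cap q|$.

\subsection{Decomposing the Input}

We first split a collection into a few parts and give each part weights.

\begin{lemma}\label{lem:decomp}
A nonempty collection $Z$ of at most $n$ vectors can be partitioned in time $|Z|\cdot\poly$ into at most $\ell+1$ parts $Y$, each with positive rational weights $w^Y_1,\dots,w^Y_d$, so that:
\begin{enumerate}
\item $\sum_{i\in x}1/w^Y_i\le2d$ for all $x\in Y$.
\item For every query $q$ and every $J\ge1$, the parts with $\sum_{i\in q}w^Y_i>3J$ have total size at most
\[
\frac1J\sum_{x\in Z:\ j(x)>J}j(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_1=Z$. Given $Z_t\ne\emptyset$, let $p_i$ be the fraction of vectors in $Z_t$ that contain $i$, and put $w_i=p_i+1/d$. The average of $\sum_{i\in x}1/w_i$ over $Z_t$ is $\sum_ip_i/w_i\le d$. Let $Y_t$ consist of the vectors for which this sum is at most $2d$, give it the weights $w$, and let $Z_{t+1}=Z_t\setminus Y_t$. Markov's inequality gives $|Z_{t+1}|\le|Z_t|/2$, which bounds the number of parts.

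For the second claim, let $Y_t$ be the first part with $\sum_{i\in q}w_i>3J$. All such parts lie in $Z_t$. The average of $j(x)$ over $Z_t$ is $\sum_{i\in q}p_i>3J-1\ge2J$. The vectors with $j(x)\le J$ contribute at most $J$ to this average. So the values $j(x)$ of the other vectors of $Z_t$ sum to at least $J|Z_t|$.
\end{proof}

\subsection{Large Intersections}

The next lemma searches one sample for a common element. The numbers $\alpha_i$ specify how the cost of coordinate $i$ is shared between the players.

\begin{lemma}\label{lem:sample}
Let $\alpha_1,\dots,\alpha_d$, $a$, $b$ and $\tau$ be powers of two with $a,b\ge1\ge\tau$. There is a seeded $\big(O(a+L),\,O(b+L+\eps\tau d)\big)$-protocol with seed length $O(L+\log(abd/\tau))$ that ends in a hit with probability at least $1/4$ whenever
\[
\tau\sum_{i\in x}\alpha_i\le a,\qquad \tau\sum_{i\in q}\frac1{\alpha_i}\le b,\qquad \frac12\le\tau|x\cap q|\le1.
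\]
\end{lemma}

\begin{proof}
The seed consists of three independent parts: a sample $R$ of rate $\tau$, and pairwise independent functions $g$ and $h$. Their range is a power of two divisible by all the moduli below. Let $I=x\cap q\cap R$. The players will shrink $R$ to a small public set that still contains $I$. Put $a_1=64a$, $b_1=64b$, $a_2=2^{13}a$ and $b_2=2^{13}b$.

With $y=\tau|x\cap q|$, pairwise independence gives $\Pr[I\ne\emptyset]\ge y-y^2/2\ge3/8$. By Markov's inequality, each of the four conditions
\begin{equation}\label{eq:good}
\sum_{i\in x\cap R}\alpha_i\le a_1,\qquad\sum_{i\in q\cap R}\frac1{\alpha_i}\le b_1,\qquad|I|\le64,\qquad|R|\le64\tau d
\end{equation}
fails with probability at most $1/64$. For the analysis, fix $R$ satisfying~\eqref{eq:good}.

\paragraph{Step 1: removing the weights.}
For each $t\ge0$ Alice sends the set $F_t$, and for each $t\ge1$ Bob sends the set $G_t$, where
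\[
F_t=\{g(i)\bmod a_1: i\in x\cap R,\ \alpha_i=2^t\},\qquad
G_t=\{g(i)\bmod b_1: i\in q\cap R,\ \alpha_i=2^{-t}\}.
\]
By~\eqref{eq:good}, these sets come from at most $2^{-t}a_1$ and $2^{-t}b_1$ coordinates, respectively. A player for whom this fails aborts. Thus $F_t$ is empty when $2^t>a_1$, and otherwise it can be encoded with $(t+2)2^{-t}a_1$ bits. In total, Alice sends $O(a)$ bits, and likewise Bob sends $O(b)$ bits.

Let $V_0$ consist of the $i\in R$ such that either $\alpha_i=2^t\ge1$ and $g(i)\bmod a_1\in F_t$, or $\alpha_i=2^{-t}<1$ and $g(i)\bmod b_1\in G_t$. Then $I\subseteq V_0$. Each $i\in(x\cap R)\setminus q$ belongs to $V_0$ with probability at most $\alpha_i$. This is trivial if $\alpha_i\ge1$, and otherwise it follows from a union bound over Bob's coordinates. Therefore $\E|x\cap V_0|\le64+a_1\le128a$, and symmetrically $\E|q\cap V_0|\le128b$. So each of the conditions
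\[
|x\cap V_0|\le a_2,\qquad|q\cap V_0|\le b_2
\]
fails with probability at most $1/64$. Fix $g$ for which both hold.

\paragraph{Step 2: halving.}
For $t=0,\dots,L$, the players exchange the sets
\[
F'_t=\{h(i)\bmod2^ta_2:i\in x\cap V_t\},\qquad G'_t=\{h(i)\bmod2^tb_2:i\in q\cap V_t\}.
\]
They let $V_{t+1}$ be the set of $i\in V_t$ with $h(i)\bmod2^ta_2\in F'_t$ and $h(i)\bmod2^tb_2\in G'_t$. Again $I\subseteq V_{t+1}$. Alice sends $F'_0$ as a bitmap of length $a_2$. For $t\ge1$, every element of $F'_t$ is one of the two lifts of an element of $F'_{t-1}$. So she can send $F'_t$ with $2|F'_{t-1}|\le2|x\cap V_{t-1}|$ bits. Bob does the same.

A coordinate $i\in V_0\setminus I$ is missing from the set of one of the players. If $i\in V_{t+1}$, then it collides in round $t$ with one of that player's coordinates in $V_0$. By pairwise independence, this has probability at most $2^{-t}$. Hence
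\[
\E|x\cap V_t|\le64+2^{1-t}a_2,\qquad\E|q\cap V_t|\le64+2^{1-t}b_2,\qquad\E|V_{L+1}|\le64+64\eps\tau d.
\]

\paragraph{Step 3: checking.}
Bob sends $q\cap V_{L+1}$ using $|V_{L+1}|$ bits. Alice announces a hit if this set meets $x$.

\medskip
In expectation over $h$, Alice sends $O(a+L)$ bits and Bob sends $O(b+L+\eps\tau d)$ bits. We abort whenever a player is about to exceed $64$ times the respective bound. This adds two more bad events of probability at most $1/64$. If $I\neq\emptyset$ and none of the eight bad events occurs, then the protocol ends in a hit. This has probability at least $3/8-8/64=1/4$.
\end{proof}

Repeating this protocol at several rates gives a filter that removes all large intersections with high probability.

\begin{lemma}\label{lem:filter}
Let $J=J_s$ for some $0\le s\le m$, let $w_1,\dots,w_d>0$, and let $1\le A\le1/\eps$. There is a seeded protocol with seed length $O(\log d+rL)$ in which Alice and Bob send at most
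\[
O\big(r(A+L^3)\big)\qquad\text{and}\qquad O\Big(r\Big(\frac d{AJ}+\frac{Ld}B+L^3\Big)\Big)
\]
bits, respectively, and which has the following property. Let $j=|x\cap q|\ge J$. Suppose that $j\ge B$, or that $\sum_{i\in x}1/w_i\le2d$ and $\sum_{i\in q}w_i\le6J$. Then the protocol ends in an open leaf with probability at most
\begin{equation}\label{eq:survive}
\frac Jj\left(\frac{J}{2\min(j,B)}\right)^{r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the least power of two that is at least $AJ/(2dw_i)$. For each $0\le u<m-s$, let $\tau_u=1/(2^{u+1}J)$. The assumptions on the weights imply
\[
\tau_u\sum_{i\in x}\alpha_i\le2^{-u}A\qquad\text{and}\qquad\tau_u\sum_{i\in q}\frac1{\alpha_i}\le6\cdot2^{-u}\frac d{AJ}.
\]
Round the right-hand sides up to powers of two $a,b\ge1$, and take the protocol of Lemma~\ref{lem:sample} with rate $\tau_u$. Repeat it on the seeds given by Fact~\ref{fact:walk} with $\rho=3(u+1)r$.

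If $J\le j<B$, then $2^uJ\le j<2^{u+1}J$ for one of these $u$. The protocol for this $u$ fails with probability at most
\[
2^{-3(u+1)r}\le2^{-(u+1)}\,2^{-(u+2)r},
\]
which is at most~\eqref{eq:survive}. Since $\eps\tau_ud\le2^{-u}d/(AJ)$, the protocols for all $u$ together cost Alice and Bob
\[
\sum_{u<m}O\big((u+1)r(2^{-u}A+L)\big)\qquad\text{and}\qquad\sum_{u<m}O\Big((u+1)r\Big(\frac{2^{-u}d}{AJ}+L\Big)\Big)
\]
bits. Both sums are within the stated bounds.

To handle $j\ge B$, take a sample $R$ of rate $4/B$ and abort if $|R|>8d/B$. Otherwise Bob sends $q\cap R$ using $|R|$ bits, and Alice announces whether it meets $x$. By Chebyshev's inequality, this fails with probability at most $B/(4d)+B/(4j)\le B/(2j)\le1/2$. We run it once with an independent seed, and then repeat it using Fact~\ref{fact:walk} with $\rho=3(m+1)r$. All runs fail with probability at most $(B/j)2^{-3(m+1)r}$. This is at most~\eqref{eq:survive}, because $B/J\le2^m$. The cost is $O(rL)$ bits for Alice and $O(rLd/B)$ bits for Bob.

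The filter runs all these protocols in sequence. The analysis of a given pair $(x,q)$ involves only one of the expander walks, so all walks may use prefixes of a common seed. By~\eqref{eq:small}, the total seed length is $O(\log d+rL)$.
\end{proof}

\subsection{Small Intersections}

The next lemma counts orthogonal vectors at a cost to which vectors with small intersection contribute very little.

\begin{lemma}\label{lem:table}
Suppose that $J_0\le\beta\ell/(100L)$. For a nonempty collection $Z$ of at most $n$ vectors, one can build a structure $\texttt{Table}(Z)$ in time and space $|Z|\cdot n^{\beta/4}2^{8\eps^2d}\cdot\poly$ with the following properties. Given $q$, one can compute in time $n^{1/5}\cdot\poly$ a number
\[
\cost(Z,q)\le\frac2\eps\sum_{x\in Z}\left(\frac{\min(j(x),B)}{2J_0}\right)^r.
\]
One can then count the $x\in Z$ orthogonal to $q$ in time $O(d\cdot\cost(Z,q))+n^{1/5}\cdot\poly$.
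\end{lemma}

\begin{proof}
Let $k=8J_0$ and $K=k/r$. Then $K$ is a power of two, and $8\le K\le1/\eps$. Split $[d]$ into $B$ blocks of size at most $\lceil d/B\rceil$, some of which may be empty. Let $\kappa(x)$ be the number of blocks that meet $x\cap q$, so that $\kappa(x)\le\min(j(x),B)$. For $\cT\subseteq[B]$, define
\[
Z[\cT,q]=\{x\in Z: x\cap q\text{ meets every block in }\cT\}.
\]
This list depends only on the restriction of $q$ to the blocks in $\cT$. We store it, together with its length, for every $\cT$ with $|\cT|\le k$ and every such restriction. The number of sets $\cT$ is at most
\[
(eB/k)^k\le2^{16LJ_0}\le n^{0.16\beta},
\]
and each has at most $2^{k(d/B+1)}\le2^{8\eps^2d}n^{0.08\beta}$ restrictions. This gives the bounds on space and construction time.

\paragraph{The truncated sum.}
Let $P(y)=\sum_{t=0}^k(-1)^t\binom yt$. Then $P(0)=1$, and $P(y)=0$ for $y=1,\dots,k$. Since $x$ lies in $Z[\cT,q]$ for exactly $\binom{\kappa(x)}t$ sets $\cT$ of size $t$,
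\begin{equation}\label{eq:ie}
\big|\{x\in Z:x\cap q=\emptyset\}\big|=\sum_{|\cT|\le k}(-1)^{|\cT|}\big|Z[\cT,q]\big|\;-\sum_{x\in Z:\ \kappa(x)>k}P(\kappa(x)).
\end{equation}
The first sum is computed from the stored lengths. For the second, we must list the vectors with $\kappa(x)>k$.

\paragraph{The correction.}
Take the colorings $\chi\colon[B]\to[K]$ of Fact~\ref{fact:color}. There are $2^{O(rL)}\le n^{0.04}$ of them, by~\eqref{eq:hyp} and~\eqref{eq:small}. Let $W_\chi$ be the sum of $|Z[\cT,q]|$ over all $r$-sets $\cT$ that are monochromatic under $\chi$, and define $\cost(Z,q)=\min_\chi W_\chi$. This can be computed from the stored lengths in time $n^{1/5}\cdot\poly$. Averaging over $\chi$ gives
\[
\cost(Z,q)\le2K^{1-r}\sum_{x\in Z}\binom{\kappa(x)}r\le2K\sum_{x\in Z}\left(\frac{e\,\kappa(x)}{8J_0}\right)^r,
\]
which implies the stated bound.

Now scan the lists counted by the smallest $W_\chi$. If $\kappa(x)>k=Kr$, then some color has at least $r$ blocks that meet $x\cap q$, so $x$ is found. To count $x$ only once, we subtract $P(\kappa(x))$ only when $\cT$ consists of the first $r$ such blocks of the least such color. The values $P(0),\dots,P(B)$ have absolute value at most $n$ and can be tabulated. Hence each list entry takes time $O(d)$, and we obtain~\eqref{eq:ie} exactly.
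\end{proof}

\subsection{Worst-Case Algorithm}

The data structure has levels $s=m,m-1,\dots,0$. At level $s$ we use the filter of Lemma~\ref{lem:filter} with
\[
A=A_s=\max\big(1,\ \eta\,2^{-s/2}/\eps\big),
\]
where $\eta\in(0,1]$ is a small absolute constant. Let $\Pi^{s,w}_\sigma$ denote this filter with weights $w$ and seed $\sigma$. For a collection $Y$ and a leaf $\lambda$ of the filter, let $Y[\sigma,\lambda]$ consist of the vectors of $Y$ that are consistent with $\lambda$.

Algorithms~\ref{alg:pre} and~\ref{alg:onl} give the two phases. Both start with $Y=X$, $w=(1,\dots,1)$ and $s=m$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A collection $Y$, weights $w$, a level $s$.}
\ForEach{seed $\sigma$ and open leaf $\lambda$ of $\Pi^{s,w}_\sigma$ with $Z=Y[\sigma,\lambda]\neq\emptyset$}{
  \eIf{$s=0$}{store $\texttt{Table}(Z)$\;}{
    partition $Z$ by Lemma~\ref{lem:decomp}\;
    for each part $Y'$, store $Y'$, its size, $w^{Y'}$, and $\texttt{Build}(Y',w^{Y'},s-1)$\;
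  }
}
\caption{\texttt{Build}}\label{alg:pre}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A query $q$ and access to $\texttt{Build}(Y,w,s)$.}
\KwOut{The number of vectors in $Y$ orthogonal to $q$.}
\ForEach{seed $\sigma$}{
  $\mathcal Z_\sigma\gets$ the nonempty $Y[\sigma,\lambda]$, over open leaves $\lambda$ consistent with $q$\;
  \eIf{$s=0$}{$c_\sigma\gets\sum_{Z\in\mathcal Z_\sigma}\cost(Z,q)$\;}{
    call a part $Y'$ of some $Z\in\mathcal Z_\sigma$ \emph{heavy} if $\sum_{i\in q}w^{Y'}_i>3J_s$\;
    $c_\sigma\gets$ total size of the heavy parts\;
  }
}
fix a seed $\sigma$ that minimizes $c_\sigma$\;
\lIf{$s=0$}{\Return the sum of the counts given by $\texttt{Table}(Z)$ for $Z\in\mathcal Z_\sigma$}
scan the heavy parts for $\sigma$, and call $\texttt{Count}$ at level $s-1$ on the other parts\;
\Return the sum of the resulting counts\;
\caption{\texttt{Count}}\label{alg:onl}
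\end{algorithm}

\begin{theorem}\label{thm:main}
For every $d$ and all parameters satisfying~\eqref{eq:hyp}, there is a deterministic data structure that counts the inputs orthogonal to a query, with
\[
T\le O(n^{1-\eps}d)+\sqrt n\,d^{O(1)}\qquad\text{and}\qquad S,\,T_p\le n^{1+\beta}\,2^{O(\eps^2d\log(1/\eps)/\beta)}.
\]
All hidden constants are absolute.
\end{theorem}

We derive the two results from the introduction before giving the proof.

\begin{corollary}\label{cor:moderate}
There is a constant $\gamma>0$ such that for $4\le n$, $d\le n^\gamma$ and $\frac{\log\log n}{\log n}\le\eps\le\gamma$, the inputs orthogonal to a query can be counted deterministically with $T=O(n^{1-\eps}d)$ and $S,T_p\le n^22^{O(\eps^2d\log(1/\eps))}$.
\end{corollary}

\begin{proof}
Take $\beta=1$. For small $\gamma$, condition~\eqref{eq:hyp} holds and $\sqrt n\,d^{O(1)}\le n^{3/4}\le n^{1-\eps}$.
\end{proof}

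\begin{corollary}\label{cor:low}
Let $d=c\log n$ with $2\le c\le\log^2n$, and let $1/c\le\delta\le1$. The inputs orthogonal to a query can be counted deterministically with $T=\widetilde O\big(n^{1-\Omega(\delta/\sqrt{c\log c})}\big)$ and $S,T_p=\widetilde O(n^{1+\delta})$.
\end{corollary}

\begin{proof}
Take $\beta=\delta/2$ and $\eps=\theta\delta/\sqrt{c\log c}$ for a small absolute constant $\theta\le1/2$. If $\eps<\log\log n/\log n$, then scanning the input is fast enough. Otherwise, we use $\log(1/\eps)\le3\log(1/\theta)\log c$ to get
\[
\frac{\eps\log^4(1/\eps)}\beta=O\big(\theta\log^4(1/\theta)\big)\qquad\text{and}\qquad\frac{\eps^2d\log(1/\eps)}\beta=O\big(\theta^2\log(1/\theta)\big)\cdot\delta\log n.
\]
For small $\theta$, condition~\eqref{eq:hyp} holds, and Theorem~\ref{thm:main} gives $S,T_p\le n^{1+\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J_0$ be the largest power of two that is at most $\beta\ell/(100L)$. By~\eqref{eq:hyp}, we have $J_0\ge r$.

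\paragraph{Communication.}
Let $a_s$ and $b_s$ be the bounds of Lemma~\ref{lem:filter} on the bits sent by Alice and Bob at level $s$. The terms involving $A_s$ form geometric series, and $r<4\eps\ell$. For Alice this gives
\begin{equation}\label{eq:alice}
\sum_sa_s=O\big(r(\eta/\eps+L^4)\big)=O\big((\eta+\eps L^4)\ell\big)\le\ell/20,
\end{equation}
if we first choose $\eta$ small and then $C$ large. For Bob, we use $d/(A_sJ_s)\le2^{-s/2}\eps d/(\eta J_0)$ and $d/B=\eps^2d/J_0$ to get
\begin{equation}\label{eq:bob}
\sum_sb_s=O\left(r\Big(\frac{\eps d}{J_0}+\frac{L^2\eps^2d}{J_0}+L^4\Big)\right)=O\left(\frac{\eps^2d\,\ell}{J_0}+rL^4\right).
\end{equation}
Each filter has at most $\Sigma=d^{O(1)}2^{O(rL)}$ seeds.

\paragraph{Correctness.}
Fix a call and any seed $\sigma$. Every $x\in Y$ is consistent with exactly one of the leaves that are consistent with $q$. If this leaf is a hit, then $x$ is not orthogonal to $q$. Otherwise, $x$ lies in exactly one member of $\mathcal Z_\sigma$. So the members of $\mathcal Z_\sigma$ are disjoint and contain all the orthogonal vectors of $Y$. Correctness follows from Lemma~\ref{lem:table} by induction on $s$.

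\paragraph{Query time (scanning).}
In every call of $\texttt{Count}$, the bound~\eqref{eq:survive} applies to each $x\in Y$ with $j(x)\ge J_s$. For $s=m$, this is because $J_m=B$. For $s<m$, the first condition on the weights comes from Lemma~\ref{lem:decomp}. The second holds because $Y$ was not heavy, so $\sum_{i\in q}w_i\le3J_{s+1}=6J_s$.

Suppose that $s\ge1$, and let $\sigma$ be a random seed. By Lemma~\ref{lem:decomp} and~\eqref{eq:survive},
\[
\E\,c_\sigma\le\sum_{x\in Y:\ j(x)>J_s}\frac{j(x)}{J_s}\cdot\frac{J_s}{j(x)}\,2^{-r}\le2^{-r}|Y|.
\]
Now suppose that $s=0$, and consider the bound on $\cost$ in Lemma~\ref{lem:table}. A vector with $j(x)<J_0$ contributes at most $(2/\eps)2^{-r}$. A vector with $j(x)\ge J_0$ contributes in expectation at most
\[
\frac2\eps\left(\frac{\min(j(x),B)}{2J_0}\right)^r\left(\frac{J_0}{2\min(j(x),B)}\right)^r\le\frac2\eps\,2^{-r}.
\]
Thus $\E\,c_\sigma\le(2/\eps)2^{-r}|Y|$.

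In both cases, the chosen seed is at least as good as the average. The collections $Y$ in the calls at one level are disjoint. So, by~\eqref{eq:small}, the total number of list entries scanned is at most
\[
(m+2/\eps)\,2^{-r}n\le(4/\eps)\,n^{1-2\eps}\le4n^{1-\eps}.
\]
Each entry takes time $O(d)$.

\paragraph{Query time (navigation).}
For each seed, we keep the stored leaves in a trie indexed by transcripts. The query finds $\mathcal Z_\sigma$ by following Bob's choices and branching on Alice's. This reaches at most $2^{a_s}$ leaves, each with at most $\ell+1$ parts. By~\eqref{eq:small} and~\eqref{eq:alice}, the number of root-to-leaf paths followed, over all calls and all seeds, is at most
\[
(m+1)\,\Sigma\,(\ell+1)^m\,2^{\sum_sa_s}\le n^{1/20}\,2^{O(rL)}\,d^{O(1)}.
\]
Apart from scanning, each path costs time at most $n^{1/5}\cdot\poly$. Since $rL=O(\eps L\ell)$, condition~\eqref{eq:hyp} bounds the total by $\sqrt n\,d^{O(1)}$.

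\paragraph{Space and preprocessing time.}
We build each trie by taking the vectors $x\in Y$ one at a time, following Alice's choices on $x$ and branching on Bob's. This reaches at most $2^{b_s}$ leaves per seed. So, over the whole recursion, each input reaches at most $(m+1)\Sigma^{m+1}2^{\sum_sb_s}$ leaves. Each such visit costs time and space $\poly$, and at level $0$ it is multiplied by $n^{\beta/4}2^{8\eps^2d}$.

We have $\log d\le3L+\eps^3d$, and hence $\Sigma^{m+1}\cdot\poly\le2^{O(\eps^2d+rL^2)}$. Together with~\eqref{eq:bob}, this gives
\begin{equation}\label{eq:space}
S,\,T_p\le n\cdot2^{O(\eps^2d\,\ell/J_0+rL^4)}\cdot n^{\beta/4}2^{8\eps^2d}.
\end{equation}
Finally, $\ell/J_0=O(L/\beta)$, and $2^{O(rL^4)}\le n^{\beta/2}$ by~\eqref{eq:hyp}.
\end{proof}

The factor $\log(1/\eps)$ enters only through the bound on $J_0$ in Lemma~\ref{lem:table}. We can avoid it by scanning the inputs with small intersection.

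\begin{theorem}\label{thm:gap}
For every $d$ and all parameters satisfying~\eqref{eq:hyp}, there is a deterministic data structure with $S,T_p\le n^{1+\beta}2^{O(\eps^2d)}$ that lists all inputs orthogonal to $q$ in time
\[
O(d)\cdot\Big(n^{1-\eps}+\big|\{x\in X:|x\cap q|<\log n\}\big|\Big)+\sqrt n\,d^{O(1)}.
\]
\end{theorem}

\begin{proof}
Let $J_0$ be the largest power of two that is at most $\ell$. Replace $\texttt{Table}(Z)$ by a plain list of $Z$, which is scanned at query time, and set $\cost(Z,q)=|Z|$. At level $0$, the bound~\eqref{eq:survive} now gives
\[
\E\,c_\sigma\le2^{-r}|Y|+\big|\{x\in Y:j(x)<J_0\}\big|.
\]
The rest of the preceding proof is unchanged, and every orthogonal input is scanned. In~\eqref{eq:space}, the last two factors disappear and $\ell/J_0\le2$.
\end{proof}

\subsection{Applications}

\begin{corollary}
The bounds of Corollary~\ref{cor:low} hold for Subset Query, Containment Query, Partial Match and DNF Evaluation in dimension $c\log n$, and for their counting versions.
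\end{corollary}

\begin{proof}
We use the standard reductions (see~\cite{CIP02,AWY15}). The relation $q\subseteq x$ says that $q$ is disjoint from the complement of $x$, and $x\subseteq q$ is symmetric. For the other two problems, use one coordinate for each pair $(i,v)\in[d]\times\bit$. Encode a pattern or a DNF term by the pairs that it forbids, and encode a string $y$ by the pairs $(i,y_i)$. A match is then the same as disjointness, and the dimension doubles.
\end{proof}

Making $n$ queries with $\delta=1/2$ also gives an offline algorithm. It is slower than that of~\cite{CW16}, but it uses no fast matrix multiplication.

\begin{corollary}
For every constant $c\ge2$, the orthogonal pairs between two sets of $n$ vectors in $\bit^{c\log n}$ can be counted deterministically in time $n^{2-\Omega(1/\sqrt{c\log c})}$ without fast matrix multiplication.
\end{corollary}

\section{Lower Bounds}

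In this section, $\eps$ is a free parameter. We use the model of~\cite{ALRW17}.

\begin{definition}
A \emph{List-of-Points} data structure consists of sets $A_1,\dots,A_M\subseteq\bit^d$ and an index set $I(q)\subseteq[M]$ for each query $q$. These may be random, but they are independent of the instance. It stores the lists $X\cap A_t$, and so uses space at least $M$. Its query time is $|I(q)|+\sum_{t\in I(q)}|X\cap A_t|$. It \emph{succeeds} if some list with $t\in I(q)$ contains a vector orthogonal to $q$.
\end{definition}

Let $0<p_1,p_2<1/16$. Let $\pi$ be the distribution on pairs $(x,q)$ in which the coordinates $(x_i,q_i)$ are independent and equal $(1,0)$, $(0,1)$ and $(0,0)$ with probabilities $p_1$, $p_2$ and $1-p_1-p_2$. Let $\mu$ and $\nu$ be the marginals of $x$ and $q$. We bound the mass of rectangles through the entropy form of hypercontractivity~\cite{AG76,AK20}.

\begin{lemma}\label{lem:rect}
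For all $A,Q\subseteq\bit^d$, we have $\pi(A\times Q)\le\mu(A)^{1-16p_2}\,\nu(Q)^{1-16p_1}$.
\end{lemma}

\begin{proof}
Let $D$ denote relative entropy, with natural logarithms. We show that every distribution $\pi'$ on the support of $\pi$, with marginals $\mu'$ and $\nu'$, satisfies
\begin{equation}\label{eq:kl}
D(\pi'\|\pi)\ge(1-16p_2)D(\mu'\|\mu)+(1-16p_1)D(\nu'\|\nu).
\end{equation}
The lemma follows by taking $\pi'$ to be $\pi$ conditioned on $A\times Q$. Indeed, the left side is then $\ln(1/\pi(A\times Q))$, and the two divergences on the right are at least $\ln(1/\mu(A))$ and $\ln(1/\nu(Q))$.

It suffices to prove~\eqref{eq:kl} for $d=1$. For larger $d$, expand $D(\pi'\|\pi)$ by the chain rule and apply the one-coordinate bound to each term. By convexity, we may then drop the conditioning on $q_{<i}$ from the terms for $x_i$, and the conditioning on $x_{<i}$ from the terms for $q_i$.

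So let $\pi'$ give mass $p_1+\xi$ to $(1,0)$ and mass $p_2+\zeta$ to $(0,1)$. Write $D_1=D(\mu'\|\mu)$, $D_2=D(\nu'\|\nu)$ and $\Delta=D(\pi'\|\pi)-D_1-D_2$. We must show that $\Delta\ge-16p_2D_1-16p_1D_2$. Let $G(t)$ be the value of $\Delta$ with $(t\xi,t\zeta)$ in place of $(\xi,\zeta)$, and let $z_t=1-p_1-p_2-t(\xi+\zeta)$. Then $z_t\ge(1-t)/2$ and $G(0)=G'(0)=0$. For $0\le t<1$,
\[
G''(t)=\frac{(\xi+\zeta)^2}{z_t}-\frac{\xi^2}{1-p_1-t\xi}-\frac{\zeta^2}{1-p_2-t\zeta}\ge\frac{2\xi\zeta}{z_t}.
\]
Since $\Delta=\int_0^1(1-t)G''(t)\,dt$, we get $\Delta\ge0$ if $\xi\zeta\ge0$, and $\Delta\ge-4|\xi\zeta|$ otherwise.

By symmetry, we may assume that $\xi>0>\zeta$, so $|\zeta|\le p_2$. The relative entropy between Bernoulli variables with means $u$ and $p$ is at least $(u-p)^2/(2\max(u,p))$. If $\xi\ge p_1$, this gives $D_1\ge\xi/4$, and so $16p_2D_1\ge4|\xi\zeta|$. If $\xi<p_1$, it gives
\[
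16p_2D_1+16p_1D_2\ge\frac{4p_2\xi^2}{p_1}+\frac{8p_1\zeta^2}{p_2}\ge4|\xi\zeta|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1/2$, $n^\eps\ge2^8$ and $\eps^2d\ge2^{14}\ln n$. There is a distribution on instances $(X,q)$ of $\OnlineOV_{n,d}$ with the following properties.
\begin{enumerate}
\item With probability at least $1-1/n$, one input is orthogonal to $q$, and all the others have inner product greater than $\log n$ with $q$.
\item Every List-of-Points data structure with expected query time at most $n^{1-\eps}$ and success probability at least $2/3$ on this distribution has $M\ge\exp(\eps^2d/2^{15})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p_2=\eps/32$ and $p_1=16\ln n/(p_2d)$. Put $\alpha=16p_2=\eps/2$ and $\gamma=16p_1=2^{13}\ln n/(\eps d)$, so that $\gamma\le\alpha$. Draw $(x_n,q)\sim\pi$, and draw $x_1,\dots,x_{n-1}\sim\mu$ independently. For $i<n$, the size $|x_i\cap q|$ is binomial with mean $16\ln n$. By the Chernoff bound, it is at most $8\ln n$ with probability at most $n^{-2}$. This proves the first claim.

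It follows that $x_n$ appears in a scanned list with probability at least $2/3-1/n\ge1/2$. Let $Q_t=\{q:t\in I(q)\}$ and $T=n^{1-\eps}$. The bound on the query time implies
\[
\E\sum_t\nu(Q_t)\le T\qquad\text{and}\qquad\E\sum_t\mu(A_t)\nu(Q_t)\le\frac T{n-1},
\]
where the expectations are over the randomness of the data structure. By Lemma~\ref{lem:rect} and H\"older's inequality with weights $1-\alpha$, $\alpha-\gamma$ and $\gamma$,
\[
\frac12\le\E\sum_t\big(\mu(A_t)\nu(Q_t)\big)^{1-\alpha}\nu(Q_t)^{\alpha-\gamma}\le\Big(\frac T{n-1}\Big)^{1-\alpha}T^{\alpha-\gamma}M^\gamma\le2n^{-\eps/2}M^\gamma.
\]
Hence $M^\gamma\ge n^{\eps/2}/4\ge n^{\eps/4}$, which gives $\ln M\ge\eps^2d/2^{15}$.
\end{proof}

\end{document}
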